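\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\caA}{\mathcal A}
\newcommand{\caB}{\mathcal B}
\newcommand{\caF}{\mathcal F}
\newcommand{\caH}{\mathcal H}
\newcommand{\caQ}{\mathcal Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loopc}{\,\square\,}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{A short proof of the classification of $G$-charge Thouless pumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bachmann, De Roeck, Fraas and Jappens proved that loops in a given phase of invertible spin chain states with a compact on-site symmetry group $G$ are classified, up to stable homotopy, by the charge that they pump. We give a short proof of their theorem in its original generality. The main step is an explicit contraction of a loop that pumps no charge. We add a control qubit at each site, run the pump on the intervals where the qubits are switched on, and rotate all the qubits from on to off. The only many-body estimate that we quote is the Lieb--Robinson bound.
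\end{abstract}

\section{Introduction}

A periodic process can bring a spin chain back to its initial state and yet move charge along the chain. Thouless \cite{Thouless} found that for a $U(1)$ symmetry the charge moved in one cycle is quantized. For a general symmetry group $G$, the pumped charge is a character of $G$. It can be read off at the edge that is created by running the process on a half-line only \cite{Kitaev,ElseNayak,PMV,KeyserlingkSondhi}. Bachmann, De Roeck, Fraas and Jappens \cite{BDFJ} made this picture rigorous for invertible states and arbitrary compact $G$. They also proved that the charge is a complete invariant: two loops in the same phase are stably homotopic exactly when they pump the same charge. This paper gives a new proof of that result, which is Theorem~\ref{thm:main} below.

The hard part is to contract a loop with zero charge. In \cite{BDFJ}, such a loop is split approximately along two staggered partitions into long blocks. The pieces are corrected to exact loops and contracted block by block. What remains is a loop with a small generator. It is realized as a loop of ground states and contracted by means of the stability of the spectral gap, a uniqueness theorem for infinite-volume ground states, and the spectral flow.

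We replace these steps by one construction. Add a qubit at each site, and let each term of the generator act only if the qubits across its support are all on. In a given configuration of the qubits, the pump then runs separately on each maximal interval of switched-on sites, and it leaves an excitation at both ends of the interval. If the pumped charge is zero, these excitations can be removed by symmetric rotations that are again controlled by the qubits. The resulting process $L$ returns every configuration to itself, \emph{with no phase}. By linearity it also returns every superposition to itself. Hence, if $\phi$ is the product basepoint and $q_\lambda$ is the state in which each qubit has been turned by the fraction $\lambda$ from off to on,
\[
(s,\lambda)\longmapsto(\phi\otimes q_\lambda)\circ\alpha_L(s)
\]
is a homotopy from a constant loop to the given one. No block length has to be chosen, no parameter has to be small, and no gapped Hamiltonian appears.

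Related results are known in other frameworks. Kubota \cite{Kubota} constructs Kitaev's $\Omega$-spectrum, which relates loops in dimension $d$ to phases in dimension $d-1$, for smooth families of gapped Hamiltonians and compact Lie groups. His proof uses the spectral flow and an Eilenberg swindle on lattices with additional directions. Jones, Sopenko and Thorngren \cite{JST} construct such a spectrum in a strictly local setting with infinite-dimensional sites. Pumping invariants of more general families are studied in \cite{AKS,GSSV}. For Theorem~\ref{thm:main} as stated, the only earlier proof that we know is the one in \cite{BDFJ}.

The definitions, the index and the reduction to a product basepoint are taken from \cite{BDFJ}, but we use none of the results proved there. Removing a localized excitation one length scale at a time is a device from \cite{KSY,BDFJ}. Cutting an evolution by an almost local unitary is standard \cite{Osborne,BachmannBluhm}. Our superposition of domains is in the spirit of the decorated domain walls of \cite{CLV}. For homotopy invariance we subdivide the parameter square, as is done in \cite{BDFJ}, but we use Goursat's bisection argument from complex analysis, so that only continuity at a single state is needed. Finally, we point out that \cite{BDFJ} obtains along the way a homotopy without ancillas for loops with a common product basepoint. That intermediate statement is not part of Theorem~\ref{thm:main}, and we do not reprove it.

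\subsection*{Plan of the paper}
Sections~\ref{sec:setup} and~\ref{sec:processes} recall the setting and state the theorem. The index is defined in Section~\ref{sec:index}. Section~\ref{sec:prelim} derives what we need from the Lieb--Robinson bound. Section~\ref{sec:invariance} proves homotopy invariance, Section~\ref{sec:switch} contains the controlled process, and Section~\ref{sec:proofs} completes the proof.

\section{Setup}\label{sec:setup}

\subsection{Algebras}
A spin chain is a quasi-local $C^*$-algebra $\caA=\bigotimes_{x\in\bbZ}\caA_x$ whose factors are full matrix algebras. Their dimensions need not be bounded. The subalgebra associated with $X\subset\bbZ$ is $\caA_X$, and its elements are called local if $X$ is finite. Two chains are stacked by taking the tensor product at each site. For a unitary $V\in\caA$ we set $\Ad_V[A]=V^*AV$. With this convention,
\begin{equation}\label{eq:ad}
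\Ad_V\circ\Ad_W=\Ad_{WV},\qquad \Ad_V\circ\beta=\beta\circ\Ad_{\beta^{-1}[V]}
\end{equation}
for every automorphism $\beta$.

\subsection{Almost local evolutions}
Let $\caF$ consist of the non-increasing functions $f:\{1,2,\dots\}\to(0,\infty)$ that decay faster than every power. An \emph{interaction} $H$ assigns a self-adjoint $H_S\in\caA_S$ to each finite non-empty $S\subset\bbZ$, in such a way that
\[
\|H\|_f=\sup_{x\in\bbZ}\sum_{S\ni x}\frac{\|H_S\|}{f(1+\diam S)}<\infty
\]
for some $f\in\caF$. For local $A$ we write $[H,A]=\sum_S[H_S,A]$. A \emph{time-dependent interaction} (TDI) is a map $[0,1]\ni s\mapsto H(s)$ that is bounded and strongly measurable for one of these norms. We set $\tn{H}_f=\sup_s\|H(s)\|_f$. Finitely many TDIs always admit a common $f$, since $\caF$ is closed under maxima.

The restriction $H^X$ keeps only the terms with $S\subset X$. If $\Lambda$ is a finite interval, we identify $H^\Lambda(s)$ with the sum of its terms and solve
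\[
i\partial_sU^\Lambda(s)=H^\Lambda(s)U^\Lambda(s),\qquad U^\Lambda(0)=1 .
\]
Here and below, derivatives are those of Lipschitz functions and exist almost everywhere. The evolution generated by $H$ is $\alpha_H(s)[A]=\lim_{\Lambda\uparrow\bbZ}\Ad_{U^\Lambda(s)}[A]$, see Lemma~\ref{lem:locality}. For local $A$ it satisfies
\begin{equation}\label{eq:heis}
\alpha_H(s)[A]=A+i\int_0^s\alpha_H(u)\big[[H(u),A]\big]\,du .
\end{equation}
At the final time we abbreviate
\[
U^\Lambda=U^\Lambda(1),\qquad \beta_H=\alpha_H(1),\qquad \beta_H^X=\beta_{H^X},\qquad \beta_H^-=\beta_H^{\le0},\qquad \beta_H^+=\beta_H^{>0}.
\]

We need three operations on TDIs. The TDI $H*K$ equals $2H(2s)$ for $s\le1/2$ and $2K(2s-1)$ for $s>1/2$. The reversed TDI is $H^\theta(s)=-H(1-s)$. One has
\begin{equation}\label{eq:operations}
\beta_{H*K}=\beta_H\circ\beta_K,\qquad \beta_{H^\theta}=\beta_H^{-1}.
\end{equation}
Finally, if $p:[0,1]\to[0,1]$ is continuous and piecewise affine, then
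\begin{equation}\label{eq:reparam}
p'(s)H(p(s))\quad\text{generates}\quad\alpha_H(p(0))^{-1}\circ\alpha_H(p(s)).
\end{equation}
These identities are immediate in finite volume. All three operations commute with restriction.

\subsection{States and symmetries}
Fix a compact group $G$. Every chain carries an action $\gamma(g)=\bigotimes_x\gamma_x(g)$, where $\gamma_x$ is a continuous action by automorphisms of $\caA_x$. On a stack, $G$ acts diagonally. States and observables are called \emph{invariant} if $\gamma$ fixes them. A TDI is invariant if all its terms are, and then its evolution commutes with $\gamma$. A product state is a tensor product of pure states of the $\caA_x$.

\begin{definition}[$G$-state]
A $G$-state is an invariant pure state $\omega$ that is $G$-invertible. This means that
\[
\omega\otimes\bar\omega=\phi\circ\beta_K
\]
for an invariant pure state $\bar\omega$ on a second chain, a product state $\phi$ on the stack, and a TDI $K$ such that all the states $\phi\circ\alpha_K(s)$ are invariant. We call $\bar\omega$ an inverse of $\omega$.
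\end{definition}

\section{Processes}\label{sec:processes}

\subsection{Paths and homotopy}
A \emph{path} generated by the TDI $H$ is a family of pure states $\psi(s)=\psi(0)\circ\alpha_H(s)$. It is invariant if all its states are. Two states are \emph{$G$-equivalent} if an invariant path joins them. By \eqref{eq:operations}, a state that is $G$-equivalent to a $G$-state is a $G$-state.

A \emph{$G$-loop} is a path of $G$-states with $\psi(1)=\psi(0)$, and $\psi(0)$ is its basepoint. If $H$ and $H'$ generate $G$-loops $\psi$ and $\psi'$ with the same basepoint, then $H*H'$ generates their concatenation $\psi'\loopc\psi$.

\begin{definition}[$G$-homotopy]
A $G$-homotopy from $\psi_0$ to $\psi_1$ is a family of $G$-loops $\psi_\lambda$, $\lambda\in[0,1]$, for which there are TDIs $H_\lambda$, $F_s$ and a function $f\in\caF$ with
\[
\psi_\lambda(s)=\psi_\lambda(0)\circ\alpha_{H_\lambda}(s)=\psi_0(s)\circ\alpha_{F_s}(\lambda),
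\qquad \sup_\lambda\tn{H_\lambda}_f+\sup_s\tn{F_s}_f<\infty .
\]
If there is one, we write $\psi_0\simeq\psi_1$.
\end{definition}

The basepoint may move during a homotopy. Reversing and concatenating in $\lambda$ shows that $\simeq$ is an equivalence relation. Two $G$-loops $\psi,\psi'$ are \emph{stably $G$-homotopic} if $\psi\otimes\phi\simeq\psi'\otimes\phi'$ for some invariant product states $\phi,\phi'$ on auxiliary chains. Here a state also stands for the corresponding constant loop. Stable $G$-equivalence of states is defined in the same way.

\subsection{Classification of loops}
Let $H^1(G)$ be the additive group of continuous homomorphisms $G\to\mathbb R/2\pi\bbZ$.

\begin{theorem}[{\cite[Theorem 1]{BDFJ}}]\label{thm:main}
One can assign an element $h(\psi)\in H^1(G)$ to each $G$-loop $\psi$ so that the following hold.
\begin{enumerate}
\item Constant loops have $h=0$.
\item Every element of $H^1(G)$ is attained, for a suitable chain and action.
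\item Stably $G$-homotopic loops have the same value of $h$.
\item $h(\psi'\loopc\psi)=h(\psi')+h(\psi)$ whenever the basepoints agree.
\item $h(\psi'\otimes\psi)=h(\psi')+h(\psi)$.
\item If $h(\psi)=h(\psi')$ and the basepoints are stably $G$-equivalent, then $\psi$ and $\psi'$ are stably $G$-homotopic.
\end{enumerate}
\end{theorem}

\section{Pumping index}\label{sec:index}

\subsection{Relative charge}
We use the basic properties of the GNS representation \cite{BR}. For a pure state $\omega$, the GNS triple $(\caH,\pi,\Omega)$ is irreducible. We write $\omega'\sim\omega$ if $\omega'$ is represented by a unit vector $\Psi\in\caH$. This vector is unique up to a phase, and $(\caH,\pi,\Psi)$ is a GNS triple for $\omega'$. Thus $\sim$ is an equivalence relation, and $\omega\circ\Ad_V\sim\omega$. We will use the following fact several times.
\begin{itemize}
\item[(P)] If a unit vector in a tensor product of two irreducible representations represents $\omega_1\otimes\omega_2$, with both factors pure, then it equals $\zeta_1\otimes\zeta_2$ with $\zeta_j$ representing $\omega_j$.
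\end{itemize}
Indeed, its reduced density matrices define pure states, so they have rank one.

If $\omega$ is invariant, then $u(g)\pi(A)\Omega=\pi(\gamma(g)[A])\Omega$ defines a strongly continuous unitary representation that implements $\gamma$. If $\omega'\sim\omega$ is invariant too, then $u(g)\Psi$ and $\Psi$ represent the same state. So there is a \emph{relative charge} $h_{\omega'/\omega}\in H^1(G)$ with
\[
u(g)\Psi=e^{ih_{\omega'/\omega}(g)}\Psi .
\]

\begin{lemma}\label{lem:charge}
Let $\omega\sim\omega'\sim\omega''$ be invariant pure states.
\begin{enumerate}
\item $h_{\omega''/\omega}=h_{\omega''/\omega'}+h_{\omega'/\omega}$.
\item Relative charges add under tensor products.
\item $h_{\omega'\circ\beta/\omega\circ\beta}=h_{\omega'/\omega}$ for every automorphism $\beta$ that commutes with $\gamma$.
\item $h_{\omega\circ\Ad_V/\omega}=0$ for every invariant unitary $V\in\caA$.
\item $h_{\omega'/\omega}=0$ if $\|\omega'-\omega\|<2$.
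\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the representation of $G$ attached to $\omega'$ is $e^{-ih_{\omega'/\omega}}u$. For (ii), take the tensor product of the GNS triples. For (iii), $\omega\circ\beta$ has the triple $(\caH,\pi\circ\beta,\Omega)$, with the same $u$. For (iv), $u$ fixes $\pi(V)\Omega$. For (v), a non-zero charge forces $\Psi\perp\Omega$, and then $\|\omega'-\omega\|=2$ by the Kaplansky density theorem.
\end{proof}

\subsection{The charge of the pumped state}
We say that a TDI $H$ is \emph{closed at $\omega$} if $\omega\circ\beta_H=\omega$. Running it on the left half-line produces the \emph{pumped state} $\omega\circ\beta_H^-$.

\begin{proposition}\label{prop:pumped}
Let $\omega$ be a $G$-state. Then $\omega\circ\beta_H^-\sim\omega$ for every TDI $H$ closed at $\omega$. Moreover, for each $f\in\caF$ there is $\epsilon=\epsilon(\omega,f)>0$ such that $\|\omega\circ\beta_H^--\omega\|<2$ for all such $H$ with $\tn{H}_f<\epsilon$.
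\end{proposition}

The proof is in Section~\ref{sec:invariance}. For an invariant TDI $H$ closed at a $G$-state $\omega$, we can now define
\[
\ind(\omega,H)=h_{\omega\circ\beta_H^-/\omega}.
\]

\begin{theorem}[{\cite[Theorem 2]{BDFJ}}]\label{thm:index}
Every $G$-loop $\psi$ has an invariant generator $H$. The element $h(\psi)=\ind(\psi(0),H)$ is independent of the choice of $H$ and has the properties listed in Theorem~\ref{thm:main}.
\end{theorem}

\subsection{Example}\label{sec:example}
The usual Thouless pump realizes any given $h\in H^1(G)$. Take a qubit at each site, with $\gamma_x(g)[A]=v(g)Av(g)^*$ and $v(g)=|0\rangle\langle0|+e^{ih(g)}|1\rangle\langle1|$. Let $\phi$ be the product state with $|1\rangle$ on odd sites and $|0\rangle$ on even sites. The swap $T$ of two neighbouring qubits is invariant, and $T=e^{-i\pi(1-T)/2}$. Let the interaction $E$ have the term $\pi(1-T)/2$ on each pair $\{2k-1,2k\}$, and let $E'$ have it on each pair $\{2k,2k+1\}$.

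The TDI $H=E*E'$ moves every $|1\rangle$ two sites to the right, so it is closed at $\phi$. Under $H^{\le0}$, the $|1\rangle$ that starts at $-1$ stops at $0$. The pumped state is therefore $\phi$ with the site $0$ changed from $|0\rangle$ to $|1\rangle$, and $\ind(\phi,H)=h$.

\subsection{Overview of the proof}
Cutting an evolution at a bond changes it by an almost local unitary (Lemma~\ref{lem:cut}). This gives Proposition~\ref{prop:pumped}, by which small loops have index zero, and homotopy invariance follows by bisection. The same unitary describes the state that a pump leaves on a finite interval (Lemma~\ref{lem:edges}). That description is the input for the controlled process (Proposition~\ref{prop:switch}), which yields item (vi).

\section{Technical preliminaries}\label{sec:prelim}

Given a TDI $H$ with $\tn{H}_f\le C$, we write $O(r^{-\infty})$ for a quantity that is at most $C_p(1+r)^{-p}$ for every $p$, where $C_p$ depends only on $p$, $f$ and $C$. Such bounds are uniform in positions, in times, and over all restrictions of $H$.

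\subsection{Locality}
We begin with two elementary bounds. A set $S$ \emph{crosses} the bond $(c,c+1)$ if $\min S\le c<\max S$. Sorting these sets by $d=c+1-\min S$ gives
\begin{equation}\label{eq:crossing}
\sum_{\substack{S\text{ crosses }(c,c+1)\\ \diam S\ge r}}\|H_S(s)\|\le\tn{H}_f\sum_{d\ge1}f(\max\{d,r\})=O(r^{-\infty}).
\end{equation}
Next, suppose that $K$ has terms only on intervals $I$, and let $f'\in\caF$. A site lies in $\ell$ intervals of length $\ell$, so
\begin{equation}\label{eq:intervals}
\|K\|_{\sqrt{f'}}\le\Big(\sum_{\ell\ge1}\ell\sqrt{f'(\ell)}\Big)\sup_I\frac{\|K_I\|}{f'(|I|)} .
\end{equation}
Every $O(r^{-\infty})$ sequence is dominated by some $f'\in\caF$. Hence a uniform bound $\|K_I\|=O(|I|^{-\infty})$ gives a uniform bound in one of the interaction norms.

For a finite interval $\Lambda$ and any $s,u\in[0,1]$, let $\tau^\Lambda_{s,u}=\Ad_{U^\Lambda(s)U^\Lambda(u)^*}$. We use the Lieb--Robinson bound \cite{LR} in the form of \cite[Theorem 3.1]{NSY}, with the $F$-function $(1+r)^{-p}$, $p>1$. It states that for $A\in\caA_X$ and $B\in\caA_Y$, with $X,Y$ finite and disjoint,
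\begin{equation}\label{eq:LR}
\|[\tau^\Lambda_{s,u}[A],B]\|\le c_p\,e^{c_pJ_p}\|A\|\|B\|\sum_{x\in X,\,y\in Y}(1+|x-y|)^{-p}.
\end{equation}
Here $c_p$ depends only on $p$, and
\[
J_p=\sup_{s,x,y}\,(1+|x-y|)^p\sum_{S\ni x,y}\|H_S(s)\|\le\tn{H}_f\sup_r r^pf(r).
\]
In \cite{NSY} the time dependence is continuous. The measurable case follows by mollifying in $s$, which does not increase $J_p$ and approximates $H^\Lambda$ in $L^1$.

\begin{lemma}\label{lem:locality}
Let $\Lambda\subset\Lambda'$ be finite intervals, and let $A\in\caA_X$ with $X\subset\Lambda$ and $\dist(X,\Lambda^c)\ge r$. Then
\begin{align}
\big\|[H(u)-H^\Lambda(u),\tau^\Lambda_{s,u}[A]]\big\|&\le|X|\,\|A\|\,O(r^{-\infty}),\label{eq:boundary}\\
\big\|\tau^{\Lambda'}_{s,u}[A]-\tau^\Lambda_{s,u}[A]\big\|&\le|X|\,\|A\|\,O(r^{-\infty}).\label{eq:volume}
\end{align}
In particular, $\tau^\Lambda_{s,0}$ and $\tau^\Lambda_{0,s}$ converge pointwise as $\Lambda\uparrow\bbZ$. Their limits are $\alpha_H(s)$ and $\alpha_H(s)^{-1}$.
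\end{lemma}
\begin{proof}
Only terms that cross one of the two boundary bonds of $\Lambda$ contribute to \eqref{eq:boundary}. By \eqref{eq:crossing}, those of diameter at least $r/2$ have total norm $O(r^{-\infty})$. The others have bounded total norm and lie at distance at least $r/2$ from $X$, so \eqref{eq:LR} applies to them. For \eqref{eq:volume}, note that $\partial_v\tau^\Lambda_{s,v}[A]=-i[H^\Lambda(v),\tau^\Lambda_{s,v}[A]]$. Therefore
\[
\partial_v\,\tau^{\Lambda'}_{v,u}\circ\tau^\Lambda_{s,v}[A]=i\,\tau^{\Lambda'}_{v,u}\Big[[H^{\Lambda'}(v)-H^\Lambda(v),\tau^\Lambda_{s,v}[A]]\Big].
\]
Integrate from $u$ to $s$ and apply \eqref{eq:boundary} to the TDI $H^{\Lambda'}$.
\end{proof}

\subsection{Generators of paths}
\begin{lemma}\label{lem:generator}
A family of states satisfies $\psi(s)=\psi(0)\circ\alpha_H(s)$ if and only if
\begin{equation}\label{eq:weak}
\psi(s)[A]=\psi(0)[A]+i\int_0^s\psi(u)\big[[H(u),A]\big]\,du
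\end{equation}
for all local $A$ and all $s$. A generator of an invariant path can be replaced by an invariant generator without increasing $\tn{\cdot}_f$.
\end{lemma}
\begin{proof}
Necessity follows from \eqref{eq:heis}. Conversely, assume \eqref{eq:weak} and let $A\in\caA_\Lambda$. Since $\caA_\Lambda$ is finite-dimensional, $v\mapsto\psi(v)[\tau^\Lambda_{s,v}[A]]$ is Lipschitz. Its derivative is
\[
i\,\psi(v)\big[[H(v)-H^\Lambda(v),\tau^\Lambda_{s,v}[A]]\big],
\]
which tends to zero uniformly as $\Lambda\uparrow\bbZ$, by \eqref{eq:boundary}. Comparing $v=s$ with $v=0$ gives $\psi(s)[A]=\psi(0)\circ\alpha_H(s)[A]$.

Now let the path be invariant, and let $\mathbb E=\int_G\gamma(g)\,dg$ be the Haar average. Then $\psi(u)[\mathbb EA]=\psi(u)[A]$ and $\psi(u)\big[[H_S,\mathbb EA]\big]=\psi(u)\big[[\mathbb EH_S,A]\big]$. Inserting $\mathbb EA$ into \eqref{eq:weak} shows that the TDI with terms $\mathbb EH_S(s)$ generates the same path.
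\end{proof}

\subsection{Cutting an evolution}
For $c\in\bbZ$ and $r\ge1$, set
\[
W_{c,r}(H)=U^{(c-r,c]}\,U^{(c,c+r]}\,\big(U^{(c-r,c+r]}\big)^*\in\caA_{(c-r,c+r]} .
\]
This unitary depends only on the terms of $H$ inside $(c-r,c+r]$.

\begin{lemma}\label{lem:cut}
There is a unitary $W_c(H)\in\caA$, invariant if $H$ is, such that
\begin{enumerate}
\item $\|W_c(H)-W_{c,r}(H)\|=O(r^{-\infty})$,
\item $\beta_H^{\le c}\circ\beta_H^{>c}=\beta_H\circ\Ad_{W_c(H)}$,
\item $\|W_c(H)-1\|\le\tn{H}_f\sum_{d\ge1}f(d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda=(c-r,c+r]$, and let $B_r(s)$ be the sum of the terms of $H^\Lambda(s)$ that cross $(c,c+1)$. The unitaries
\[
W(s)=U^\Lambda\,U^\Lambda(s)^*\,U^{(c-r,c]}(s)\,U^{(c,c+r]}(s)\,(U^\Lambda)^*
\]
satisfy $W(0)=1$, $W(1)=W_{c,r}(H)$ and
\[
\partial_sW(s)=i\,\tau^\Lambda_{s,1}[B_r(s)]\,W(s).
\]
Compare the generators $\tau^\Lambda_{s,1}[B_r(s)]$ for $r$ and for $r'>r$. By \eqref{eq:crossing}, we may replace both $B_r$ and $B_{r'}$ by the sum of the crossing terms of diameter at most $r/2$, with an error $O(r^{-\infty})$. This sum is supported on at most $r$ sites, at distance at least $r/2$ from $\Lambda^c$. By \eqref{eq:volume}, the two generators differ by $O(r^{-\infty})$, and hence so do $W_{c,r}(H)$ and $W_{c,r'}(H)$. The limit $W_c(H)$ therefore exists and satisfies (i). Items (ii) and (iii) hold in finite volume, by \eqref{eq:ad} and \eqref{eq:crossing} respectively, and they pass to the limit.
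\end{proof}

\subsection{Two ways of producing homotopies}
\begin{lemma}\label{lem:reparam}
Let $\chi$ be a path of $G$-states, let $p_0,p_1:[0,1]\to[0,1]$ be continuous and piecewise affine, and put $p_\lambda=(1-\lambda)p_0+\lambda p_1$. If $\chi(p_\lambda(0))=\chi(p_\lambda(1))$ for all $\lambda$, then $\chi\circ p_0\simeq\chi\circ p_1$. In particular, if the basepoint of a $G$-loop $\psi$ is $G$-equivalent to $\phi$, then $\psi$ is $G$-homotopic to a loop based at $\phi$.
\end{lemma}
\begin{proof}
Let $H$ generate $\chi$. By \eqref{eq:reparam}, the family $\chi(p_\lambda(s))$ is generated by $p_\lambda'(s)H(p_\lambda(s))$ in $s$ and by $(p_1(s)-p_0(s))H(p_\lambda(s))$ in $\lambda$. Both are uniformly bounded. For the last claim, let $\chi$ follow an invariant path from $\phi$ to $\psi(0)$, then $\psi$, and then the first path backwards, each in time $1/3$. Take $p_0(s)=s$ and $p_1(s)=(1+s)/3$.
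\end{proof}

\begin{lemma}\label{lem:rotate}
Let $\nu$ be a $G$-state, $M$ an invariant TDI, and $Y$ an invariant time-independent interaction with single-site terms $Y_x$ only. Suppose that $M$ is closed at $\nu\circ\alpha_Y(\lambda)$ for every $\lambda$. Then $\psi_\lambda(s)=\nu\circ\alpha_Y(\lambda)\circ\alpha_M(s)$ is a $G$-homotopy.
\end{lemma}
\begin{proof}
Take $H_\lambda=M$. To construct $F_s$, let $Y_{x,k}=\tau^{[x-k,x+k]}_{0,s}[Y_x]$ for $k\ge0$, where $\tau$ refers to $M$, and let $Y_{x,-1}=0$. Define an interaction that does not depend on $\lambda$ by
\[
(F_s)_{[x-k,x+k]}=Y_{x,k}-Y_{x,k-1}.
\]
These terms have norm $\|Y_x\|\,O(k^{-\infty})$ by \eqref{eq:volume}, so \eqref{eq:intervals} bounds $F_s$ uniformly in $s$. Their sum over $k$ is $\alpha_M(s)^{-1}[Y_x]$. For a finite interval $\Lambda$, the states $\rho_\lambda=\nu\circ\alpha_{Y^\Lambda}(\lambda)\circ\alpha_M(s)$ satisfy
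\[
\partial_\lambda\rho_\lambda[A]=i\rho_\lambda\Big[\sum_{x\in\Lambda}[\alpha_M(s)^{-1}[Y_x],A]\Big].
\]
Let $A$ be local and $\Lambda\uparrow\bbZ$. The sum converges in norm to $[F_s,A]$, and $\rho_\lambda\to\psi_\lambda(s)$ in the weak$^*$ topology. By dominated convergence, $\lambda\mapsto\psi_\lambda(s)$ satisfies \eqref{eq:weak} with the generator $F_s$.
\end{proof}

\section{The index is a homotopy invariant}\label{sec:invariance}

\subsection{Proof of Proposition \ref{prop:pumped}}
By (P), it is enough to prove both claims for $\omega\otimes\bar\omega$ and $H\otimes1$. We may therefore assume that $\omega=\phi\circ\beta_K$ with $\phi$ a product state. Put $V=W_0(K)$. By Lemma~\ref{lem:cut}(ii), the state
\[
\nu=\omega\circ\Ad_V=\phi\circ\beta_K^-\circ\beta_K^+
\]
is a tensor product of pure states of the two half-chains.

Let $\delta=\beta_H^-\circ\beta_H^+$. Since $H$ is closed at $\omega$, we have $\omega\circ\delta=\omega\circ\Ad_{W_0(H)}$. Together with \eqref{eq:ad}, this gives
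\[
\nu\circ\delta=\nu\circ\Ad_Z,\qquad Z=\delta^{-1}[V]\,W_0(H)\,V^* .
\]
The state $\nu\circ\delta$ is again a tensor product of pure states of the half-chains. The state $\nu\circ\beta_H^-$ is made of the left factor of $\nu\circ\delta$ and the right factor of $\nu$. Hence (P) gives $\nu\circ\beta_H^-\sim\nu$, and
\[
\|\nu\circ\beta_H^--\nu\|\le\|\nu\circ\delta-\nu\|\le2\|Z-1\|.
\]
Now $\omega=\nu\circ\Ad_{V^*}$ and $\omega\circ\beta_H^-=\nu\circ\beta_H^-\circ\Ad_{V'}$ with $V'=(\beta_H^-)^{-1}[V^*]$. Thus $\omega\circ\beta_H^-\sim\omega$ and
\[
\|\omega\circ\beta_H^--\omega\|\le2\|Z-1\|+2\|V'-V^*\| .
\]
Finally, let $\tn{H}_f\to0$. Then $W_0(H)\to1$ by Lemma~\ref{lem:cut}(iii). Also $\beta_H^\pm[A]\to A$ for every $A\in\caA$, by \eqref{eq:heis} and the density of local observables. Since $V$ does not depend on $H$, the right-hand side tends to zero. \qed

\subsection{Additivity and change of basepoint}
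\begin{lemma}\label{lem:additive}
Let $\omega,\omega'$ be $G$-states and $H,K$ invariant TDIs, with $H$ closed at $\omega$.
\begin{enumerate}
\item If $K$ is closed at $\omega$, then $\ind(\omega,H*K)=\ind(\omega,H)+\ind(\omega,K)$. In particular, $\ind(\omega,H^\theta)=-\ind(\omega,H)$.
\item If $\omega=\omega'\circ\beta_K$, then $\ind(\omega',(K*H)*K^\theta)=\ind(\omega,H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:charge}(iii), the charge of $\omega\circ\beta_H^-\circ\beta_K^-$ relative to $\omega\circ\beta_K^-$ is $\ind(\omega,H)$. Now use Lemma~\ref{lem:charge}(i). For $K=H^\theta$ the pumped state is $\omega$ itself.

(ii) Since $\beta_K^+$ commutes with $\beta_H^-$, conjugating $\beta_H^-$ by $\beta_K^-$ is the same as conjugating it by $\beta_K^-\circ\beta_K^+=\beta_K\circ\Ad_{W_0(K)}$. Move the inner automorphisms to the right with \eqref{eq:ad}. The pumped state becomes
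\[
\omega'\circ\beta_K^-\circ\beta_H^-\circ(\beta_K^-)^{-1}=\omega\circ\beta_H^-\circ\beta_K^{-1}\circ\Ad_V
\]
for an invariant unitary $V$. By Lemma~\ref{lem:charge}(i), (iii) and (iv), its charge relative to $\omega'=\omega\circ\beta_K^{-1}$ is $\ind(\omega,H)$.
\end{proof}

\subsection{Homotopy invariance}
\begin{proposition}\label{prop:invariance}
Let $\psi_0\simeq\psi_1$, and let $H_0,H_1$ be any invariant generators of these loops. Then $\ind(\psi_0(0),H_0)=\ind(\psi_1(0),H_1)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:generator}, the homotopy has invariant generators $H_\lambda,F_s$ with a common bound $C$ in some norm $\tn{\cdot}_f$. We may use the given generators at $\lambda=0,1$. We may also take $F_1=F_0$, because $\psi_\lambda(1)=\psi_\lambda(0)$.

Call a \emph{route} a curve in the square $[0,1]^2$ that consists of finitely many segments parallel to the axes. Traverse a route $\Gamma$ of length $\ell$ at constant speed, and use $\pm\ell H_\lambda(s)$ or $\pm\ell F_s(\lambda)$ according to the direction of motion. This defines an invariant TDI $D_\Gamma$ with $\tn{D_\Gamma}_f\le C\ell$. By \eqref{eq:reparam}, it transports the states $\psi_\lambda(s)$ along $\Gamma$. So every closed route has an index $\ind\Gamma$. This index has three properties.
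\begin{itemize}
\item It is unchanged when we delete a piece that is immediately retraced, because $\beta^-_{D_\Gamma}$ is unchanged.
\item It is additive under concatenation, by Lemma~\ref{lem:additive}(i).
\item It is unchanged under conjugation by a route, by Lemma~\ref{lem:additive}(ii).
\end{itemize}
Up to retraced pieces, the boundary of a square is a concatenation of conjugates of the boundaries of its four quarters. Its index is therefore the sum of their indices.

Suppose that the boundary of $[0,1]^2$ has non-zero index. Then there are nested closed squares $Q_n$ of side $2^{-n}$ with $\ind\partial Q_n\ne0$. Let $z$ be their common point. Conjugating $\partial Q_n$ by a route from $z$ to its initial corner gives a closed route based at $z$, with non-zero index and length at most $8\cdot2^{-n}$. For large $n$ this contradicts Lemma~\ref{lem:charge}(v) and Proposition~\ref{prop:pumped}, applied to the state at $z$.

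So the boundary of $[0,1]^2$ has index zero. It is traversed by $H_0$, $F_0$, $H_1^\theta$, $F_0^\theta$, in this order. By Lemma~\ref{lem:additive}, its index is $\ind(\psi_0(0),H_0)-\ind(\psi_1(0),H_1)$.
\end{proof}

\section{A loop with trivial index and product basepoint can be switched off}\label{sec:switch}

Let $\caQ$ be a chain of qubits on which $G$ acts trivially. Let $q_\lambda$ be the product state of $\caQ$ given at every site by the vector
\[
\cos(\pi\lambda/2)\,|0\rangle+\sin(\pi\lambda/2)\,|1\rangle .
\]
Then $q_\lambda=q_0\circ\alpha_Y(\lambda)$ for the on-site interaction $Y_x=\frac{i\pi}{2}\big(|1\rangle\langle0|-|0\rangle\langle1|\big)$.

\begin{proposition}\label{prop:switch}
Let $\phi$ be an invariant product state of $\caA$, and let $H$ be an invariant TDI closed at $\phi$ with $\ind(\phi,H)=0$. Then there is an invariant TDI $L$ on $\caA\otimes\caQ$ such that
\begin{enumerate}
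\item $L$ is closed at $\phi\otimes q_\lambda$ for every $\lambda$,
\item $(\phi\otimes q_0)\circ\alpha_L(s)=\phi\otimes q_0$,
\item $(\phi\otimes q_1)\circ\alpha_L(s)=\big(\phi\circ\alpha_H(\min\{2s,1\})\big)\otimes q_1$.
\end{enumerate}
\end{proposition}

These hypotheses are in force for the whole section. We work in the GNS representation of $\phi$ and omit $\pi$. Let $\caH_X$ be the GNS space of the restriction of $\phi$ to $\caA_X$. For disjoint sets, $\caH_{X\cup X'}=\caH_X\otimes\caH_{X'}$, and $\Omega$ and $u(g)$ factorize accordingly. For finite $X$ we have $\caA_X=\caB(\caH_X)$. We regard $\caH_X$ as a subspace of $\caH$ by putting $\Omega$ on all remaining sites. A vector is \emph{neutral} if every $u(g)$ fixes it.

\subsection{The pump on a finite interval}
Running the pump on a finite interval $I$ produces the neutral vector
\[
\Psi_I=U^I\Omega\in\caH_I .
\]
We show that it is close to a product of two edge vectors, each of which depends on one endpoint only. The estimate has to hold for the vectors themselves and not just up to a phase, since different intervals will be superposed.

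\begin{lemma}\label{lem:edges}
For $a,b\in\bbZ$ and $r\ge0$ there are neutral unit vectors $\xi_{a,r}\in\caH_{[a,a+r)}$ and $\eta_{b,r}\in\caH_{(b-r,b]}$, with $\xi_{a,0}=\eta_{b,0}=\Omega$, such that
\begin{gather}
\|\xi_{a,r+1}-\xi_{a,r}\|+\|\eta_{b,r+1}-\eta_{b,r}\|=O(r^{-\infty}),\label{eq:steps}\\
\|\Psi_{[a,b]}-\xi_{a,r}\otimes\eta_{b,r}\|=O(r^{-\infty})\qquad\text{whenever }|[a,b]|\ge2r.\label{eq:factor}
\end{gather}
\end{lemma}
\begin{proof}
\emph{Edge vectors.} By Lemma~\ref{lem:cut}(ii) and $\phi\circ\beta_H=\phi$, the vector $W_b(H)\Omega$ represents $\phi\circ\beta_H^{\le b}\circ\beta_H^{>b}$. By (P),
\begin{equation}\label{eq:cutvector}
W_b(H)\Omega=\eta_b\otimes\xi_{b+1},
\end{equation}
where $\eta_b\in\caH_{\le b}$ represents $\phi\circ\beta_H^{\le b}$ and $\xi_{b+1}\in\caH_{>b}$ represents $\phi\circ\beta_H^{>b}$. We are free to choose the phase of each $\xi_{b+1}$, and \eqref{eq:cutvector} then determines $\eta_b$.

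\emph{Phases.} For $a\le b$, consider the invariant unitary
\[
V_{a,b}=W_b(H^{\ge a})^*\,U^{[a,b]}=\lim_{n\to\infty}U^{[a,n]}\big(U^{(b,n]}\big)^* .
\]
The second expression shows that $V_{a,b}=V_{a,a}V_{a+1,a+1}\cdots V_{b,b}$ and that $\beta_H^{\ge a}=\beta_H^{>a}\circ\Ad_{V_{a,a}}$. So $\xi_a$ and $V_{a,a}\xi_{a+1}$ represent the same state. Starting from $\xi_0$ and proceeding in both directions, choose the phases so that these two vectors are equal for all $a$. Then $\xi_a=V_{a,b}\xi_{b+1}$, that is,
\begin{equation}\label{eq:exact}
W_b(H^{\ge a})\,\xi_a=\Psi_{[a,b]}\otimes\xi_{b+1}\qquad(a\le b).
\end{equation}

\emph{Charges.} The hypothesis $\ind(\phi,H)=0$ says that $\eta_0$ is neutral. The vectors \eqref{eq:cutvector} are neutral, so $\xi_1$ is neutral. The relation $\xi_a=V_{a,a}\xi_{a+1}$ extends this to all $\xi_a$, and \eqref{eq:cutvector} extends it to all $\eta_b$.

\emph{Truncation.} Write $\approx$ for equality up to $O(r^{-\infty})$ in norm. The bounds are trivial for $r=0$, so let $r\ge1$. By Lemma~\ref{lem:cut}(i),
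\[
\eta_b\otimes\xi_{b+1}\approx W_{b,r}(H)\Omega\in\caH_{(b-r,b]}\otimes\caH_{(b,b+r]} .
\]
Hence $\eta_b$ lies within $O(r^{-\infty})$ of $\caH_{(b-r,b]}$, and $\xi_a$ lies within $O(r^{-\infty})$ of $\caH_{[a,a+r)}$. Let $\eta_{b,r}$ and $\xi_{a,r}$ be their normalized projections onto these subspaces, or $\Omega$ if the projection vanishes. These vectors are neutral, because the projections commute with $u(g)$. They satisfy $\eta_{b,r}\approx\eta_b$ and $\xi_{a,r}\approx\xi_a$, which gives \eqref{eq:steps}.

If $|[a,b]|\ge2r$, then $(b-r,b+r]$ lies to the right of $[a,a+r)$, and $W_{b,r}(H^{\ge a})=W_{b,r}(H)$. Thus \eqref{eq:exact} and Lemma~\ref{lem:cut}(i) give
\[
\Psi_{[a,b]}\otimes\xi_{b+1}\approx W_{b,r}(H)\,\xi_{a,r}=\xi_{a,r}\otimes W_{b,r}(H)\Omega\approx\xi_{a,r}\otimes\eta_{b,r}\otimes\xi_{b+1}.
\]
Cancelling the unit vector $\xi_{b+1}$ yields \eqref{eq:factor}.
\end{proof}

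\subsection{The controlled process}
For neutral unit vectors $\zeta,\zeta'\in\caH_X$, with $X$ finite, there is an invariant self-adjoint $R=R(\zeta\to\zeta')\in\caA_X$ such that
\begin{equation}\label{eq:rotation}
e^{-iR}\zeta=\zeta',\qquad\|R\|\le\tfrac\pi2\|\zeta-\zeta'\| .
\end{equation}
Indeed, on their span, $\zeta$ is mapped to $\zeta'$ by a phase if the span is a line, and by an element of $SU(2)$ if it is a plane. In both cases the eigenvalues lie in $\{e^{\pm i\vartheta}\}$ for some $\vartheta\in[0,\pi]$, and $\|\zeta-\zeta'\|=2\sin(\vartheta/2)\ge2\vartheta/\pi$. Write this unitary as $e^{-iR}$ with $\|R\|=\vartheta$, and extend $R$ by zero. It is invariant because $u(g)$ is the identity on the span.

Let $n_x=|1\rangle\langle1|\in\caQ_x$, $\bar n_x=1-n_x$ and $N_I=\prod_{x\in I}n_x$. The process has two stages,
\[
L=\widehat H*K .
\]

\paragraph{First stage: run the pump where the qubits are on.} For each finite interval $I=[a,b]$, set
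\[
\widehat H_I(s)=\sum_{S:\ \min S=a,\ \max S=b}H_S(s)\otimes N_I .
\]
Then $\|\widehat H_I(s)\|\le f(|I|)\|H(s)\|_f$. By \eqref{eq:intervals}, the linear map $H(s)\mapsto\widehat H(s)$ is bounded from $\|\cdot\|_f$ to $\|\cdot\|_{\sqrt f}$. It therefore preserves strong measurability, and $\widehat H$ is an invariant TDI.

\paragraph{Second stage: shrink the edge vectors.} For $r\ge1$, let $K^{(r)}$ be the interaction made of the following terms:
\begin{align}
&R(\xi_{a,r}\to\xi_{a,r-1})\otimes\bar n_{a-1}N_{[a,a+2r]},&&a\in\bbZ,\label{eq:left}\\
&R(\eta_{b,r}\to\eta_{b,r-1})\otimes N_{[b-2r,b]}\,\bar n_{b+1},&&b\in\bbZ,\label{eq:right}\\
&R(\Psi_{[a,b]}\to\xi_{a,r-1}\otimes\eta_{b,r-1})\otimes\bar n_{a-1}N_{[a,b]}\,\bar n_{b+1},&&|[a,b]|\in\{2r-1,2r\}.\label{eq:whole}
\end{align}
The three rotations are taken in $\caA_{[a,a+r)}$, $\caA_{(b-r,b]}$ and $\caA_{[a,b]}$, respectively. Each term is assigned to the interval occupied by its control qubits. That interval has length $2r+1$ or $2r+2$, and it receives at most three terms of $K^{(r)}$. We run these interactions in the order of decreasing $r$, by setting $K(0)=0$ and
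\[
K(s)=r(r+1)\,K^{(r)}\qquad\text{for }\ \frac1{r+1}<s\le\frac1r .
\]
We call this time window \emph{step $r$}. Its effect is that of running $K^{(r)}$ for unit time. By Lemma~\ref{lem:edges} and \eqref{eq:rotation}, the terms of $r(r+1)K^{(r)}$ have norm $O(r^{-\infty})$. So $K$ is bounded in an interaction norm, by \eqref{eq:intervals}. It is constant on each of countably many intervals and hence strongly measurable. Thus $K$ is an invariant TDI, and so is $L$.

\subsection{Proof of Proposition \ref{prop:switch}}
Every term of $L$ is a chain observable multiplied by a function of the $n_x$. In a finite interval $\Lambda$, the evolution therefore preserves each configuration of the qubits and acts on the chain by the terms that this configuration selects. If all qubits are off, no term is selected, which gives (ii). If all qubits are on, then $\widehat H^\Lambda$ acts as $H^\Lambda$, and no term of $K$ is selected, since each contains a factor $\bar n_x$. This gives (iii).

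For (i), let $\sigma\subset\bbZ$ be finite, and let $|\sigma\rangle$ be the configuration in which exactly the qubits in $\sigma$ are on. The maximal intervals contained in $\sigma$ are called its \emph{domains}. Let $\Lambda$ contain $\sigma$ and its neighbouring sites, and let $\mathcal U$ be the unitary that $L^\Lambda$ generates at time $1$. We claim that
\begin{equation}\label{eq:fixed}
\mathcal U\,(\Omega\otimes|\sigma\rangle)=\Omega\otimes|\sigma\rangle .
\end{equation}
Every selected term belongs to $L^\Lambda$ and acts on the chain inside a single domain. So we can follow each domain $I=[a,b]$ separately. Define $m$ by $|I|\in\{2m-1,2m\}$.
\begin{itemize}
\item The first stage acts by $H^I$ and produces $\Psi_I$.
\item In a step $r>m$, no term is selected in $I$.
\item In step $m$, only the term \eqref{eq:whole} is selected. It produces $\xi_{a,m-1}\otimes\eta_{b,m-1}$.
\item In a step $r<m$ we have $|I|>2r$. The selected terms are \eqref{eq:left} at $a$ and \eqref{eq:right} at $b$. They act on disjoint sets of sites of the chain and map $\xi_{a,r}\otimes\eta_{b,r}$ to $\xi_{a,r-1}\otimes\eta_{b,r-1}$.
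\end{itemize}
After step $1$ the vector is $\xi_{a,0}\otimes\eta_{b,0}=\Omega$. This proves \eqref{eq:fixed}.

Let $q_{\lambda,k}$ be the product state that agrees with $q_\lambda$ on $[-k,k]$ and with $q_0$ elsewhere. Its vector is a finite linear combination of the $|\sigma\rangle$. By \eqref{eq:fixed} and linearity, we obtain in the limit $\Lambda\uparrow\bbZ$ that
\[
(\phi\otimes q_{\lambda,k})\circ\beta_L=\phi\otimes q_{\lambda,k}.
\]
Taking the weak$^*$ limit $k\to\infty$ gives (i). \qed

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Well-definedness and items (i)--(v)}
Invariant generators exist by Lemma~\ref{lem:generator}. Proposition~\ref{prop:invariance} with $\psi_0=\psi_1=\psi$ shows that $h(\psi)=\ind(\psi(0),H)$ does not depend on the generator. In general it shows that $h$ is invariant under $G$-homotopy.

Item (i) follows by taking $H=0$. Item (ii) is the example of Section~\ref{sec:example}, and item (iv) is Lemma~\ref{lem:additive}(i). For item (v), use the generator $H'\otimes1+1\otimes H$. Its pumped state is the tensor product of the two pumped states, so Lemma~\ref{lem:charge}(ii) applies. By (i) and (v), stacking with a constant loop does not change $h$. Together with homotopy invariance, this gives item (iii).

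\subsection{Item (vi) for a common product basepoint}
Let $\psi,\psi'$ be based at the same product state $\phi$, with invariant generators $H,H'$ and $h(\psi)=h(\psi')$. The loop $\chi$ generated by $H*(H')^\theta$ has index zero, by Lemma~\ref{lem:additive}(i). Let $L$ be the TDI that Proposition~\ref{prop:switch} associates with $H*(H')^\theta$, and put $M=L*(H'\otimes1)$. Then $M$ is closed at every $\phi\otimes q_\lambda$. By Lemma~\ref{lem:rotate},
\[
(s,\lambda)\longmapsto(\phi\otimes q_\lambda)\circ\alpha_M(s)
\]
is a $G$-homotopy. Its loops at $\lambda=0$ and $\lambda=1$ are
\[
\psi'\big(\max\{0,2s-1\}\big)\otimes q_0\qquad\text{and}\qquad\chi\big(\min\{4s,1,\tfrac32-s\}\big)\otimes q_1 .
\]
The two time changes have the same endpoints as $s\mapsto s$ and $s\mapsto s/2$, respectively. Since $\chi(s/2)=\psi(s)$, Lemma~\ref{lem:reparam} gives
\begin{equation}\label{eq:productcase}
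\psi\otimes q_1\simeq\psi'\otimes q_0 .
\end{equation}

\subsection{Item (vi) in general}
After stacking with invariant product states, which does not affect $h$, we may assume that $\omega=\psi(0)$ and $\psi'(0)$ are $G$-equivalent. Let $\bar\omega$ be an inverse of $\omega$. It is itself a $G$-state, and there is an invariant path $\mu$ from $\omega\otimes\bar\omega$ to a product state $\phi$.

The loops $\psi\otimes\bar\omega$ and $\psi'\otimes\bar\omega$ have equal index, and their basepoints are $G$-equivalent to $\phi$. By Lemma~\ref{lem:reparam} they are $G$-homotopic to loops based at $\phi$, to which \eqref{eq:productcase} applies. A $G$-homotopy remains one when it is stacked with a fixed $G$-state. Hence $\psi\otimes\bar\omega\otimes q_1\simeq\psi'\otimes\bar\omega\otimes q_0$, and, inserting a further constant factor $\omega$,
\[
\psi\otimes(\omega\otimes\bar\omega)\otimes q_1\simeq\psi'\otimes(\omega\otimes\bar\omega)\otimes q_0 .
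\]
Finally, $\psi(s)\otimes\mu(\lambda)\otimes q_1$ and $\psi'(s)\otimes\mu(\lambda)\otimes q_0$ are $G$-homotopies. We conclude that
\[
\psi\otimes(\phi\otimes q_1)\simeq\psi'\otimes(\phi\otimes q_0).
\]
Both states in brackets are invariant product states, so $\psi$ and $\psi'$ are stably $G$-homotopic. This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:index}. \qed

\end{document}
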